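# A short proof of the Kus–Reineke formula for rigid quiver representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kus and Reineke gave a piecewise-linear formula for the multiplicity of an indecomposable representation in a rigid representation of a Dynkin quiver. We prove it by exhibiting a subrepresentation or quotient that detects the multiplicity. The proof uses neither Auslander–Reiten theory nor any formula for generic Hom spaces. It works without change for rigid representations of any acyclic quiver.

## 1. Introduction

Let $Q$ be a finite acyclic quiver and $K$ a field. All representations are finite-dimensional. We write $\operatorname{Ext}=\operatorname{Ext}^1_Q$, $\hom=\dim_K\operatorname{Hom}_Q$ and $[x]_+=\max\{x,0\}$. A representation $M$ is *rigid* if $\operatorname{Ext}(M,M)=0$. The Euler form is
$$\langle \mathbf d,\mathbf e\rangle=\sum_{i\in Q_0}d_ie_i-\sum_{i\to j}d_ie_j .$$
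For representations $X,Y$, we write $\langle X,Y\rangle$ for its value on their dimension vectors. We write $\mathbf e\hookrightarrow\alpha$ (respectively $\alpha\twoheadrightarrow\mathbf e$) if every representation of dimension vector $\alpha$ has a subrepresentation (respectively a quotient) of dimension vector $\mathbf e$.

If $Q$ is Dynkin, every dimension vector has a unique rigid representation up to isomorphism. By Gabriel's theorem, the indecomposables $U_\alpha$ are indexed by their dimension vectors, which are the positive roots, that is, the $\alpha\in\mathbb NQ_0$ with $\langle\alpha,\alpha\rangle=1$. They satisfy $\operatorname{End}(U_\alpha)=K$. See [2, §VII.5] and [4].

**Theorem 1** (Kus–Reineke [6, Theorem 1]). *Let $Q$ be a Dynkin quiver, $K$ an algebraically closed field, $\mathbf d\in\mathbb NQ_0$, and $\alpha$ a positive root. The multiplicity of $U_\alpha$ as a direct summand of the rigid representation of dimension vector $\mathbf d$ is*
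$$\Big[\min\big\{\langle\mathbf e,\mathbf d\rangle,\ \langle\mathbf d,\mathbf e'\rangle\ :\ 0\ne\mathbf e\hookrightarrow\alpha,\ \ \alpha\twoheadrightarrow\mathbf e'\neq0\big\}\Big]_+ .$$

### Previous proofs

The proof in [6] has four stages.

1. The almost split sequence starting at $U_\alpha$ expresses the multiplicity as an alternating sum of three Hom dimensions.
2. Schofield's formula for generic Hom spaces [7, Theorem 5.4] turns each dimension into a maximum over quotient dimension vectors.
3. The three sets of quotient dimension vectors are compared, using generic extensions and the almost split property. A min–max calculation then combines the three maxima.
4. The Auslander–Reiten translation and the Nakayama functor bring the result into the stated form.

Arkani-Hamed, Frost, Plamondon, Salvatori and Thomas [1] have since obtained a generalization to all finite-dimensional complex algebras. They compute the multiplicity of a rigid indecomposable in a generic projective presentation by tropicalizing a rational function. Their proof also rests on the alternating sum given by an almost split sequence, together with the relation between Hom dimensions and tropical $F$-polynomials. These are the only proofs I know of.

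### What is new

The main contribution is a direct proof that replaces all four stages by three short arguments with long exact sequences. It gives the following statement.

**Theorem 2.** *Let $Q$ be any finite acyclic quiver and $K$ any field. Let $M$ be a rigid representation, and let $U$ be a representation with $\operatorname{End}(U)=K$. Put*
$$\mu=\min\big\{\langle E,M\rangle,\ \langle M,F\rangle\ :\ E \text{ a nonzero subrepresentation of } U,\ \ F\text{ a nonzero quotient of } U\big\}.$$
*Then the multiplicity of $U$ as a direct summand of $M$ is $[\mu]_+$.*

Section 2 proves Theorem 2, and Section 3 translates it into Theorem 1. Together they form the complete proof.

The argument also bears on two closing remarks of [6]. Theorem 2 includes the extension to preprojective and preinjective rigid representations of acyclic quivers anticipated there, with the formula unchanged. Section 4 removes some of the redundant terms from the minimum.

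## 2. Proof of Theorem 2

Besides the Krull–Schmidt theorem, we use two basic facts. Both come from the standard two-term projective resolution of a quiver representation [4, §1].

**(E)** $\langle X,Y\rangle=\hom(X,Y)-\dim\operatorname{Ext}(X,Y)$.

**(H)** $\operatorname{Ext}^2$ vanishes. Hence an injection $X'\to X$ and a surjection $Y\to Y'$ induce surjections $\operatorname{Ext}(X,Y)\to\operatorname{Ext}(X',Y)$ and $\operatorname{Ext}(X,Y)\to\operatorname{Ext}(X,Y')$.

Write $M=U^m\oplus N$, where $U$ is not a direct summand of $N$. We show that $\mu\ge m$ if $m\geq1$, and that $\mu\le m$ always. Together these give $m=[\mu]_+$.

**Step 1. If $m\ge1$, then $\mu\ge m$.**

A nonzero subrepresentation $E$ of $U$ is a subrepresentation of $M$, so $\operatorname{Ext}(E,M)=0$ by (H). Likewise, a nonzero quotient $F$ of $U$ is a quotient of $M$, so $\operatorname{Ext}(M,F)=0$. By (E),
$$\langle E,M\rangle=\hom(E,M)\ge m\hom(E,U)\ge m,$$
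$$\langle M,F\rangle=\hom(M,F)\ge m\hom(U,F)\ge m .$$

Now let $m\geq 0$ be arbitrary. Choose maps
$$f\colon U\to N^r,\qquad g\colon N^s\to U$$
whose components are bases of $\operatorname{Hom}(U,N)$ and $\operatorname{Hom}(N,U)$, respectively. Put
$$E_0=\ker f,\qquad F_0=\operatorname{coker}g .$$

**Step 2. We have $\langle E_0,M\rangle\le m$ and $\langle M,F_0\rangle\le m$.**

Since $U/E_0$ embeds in $M^r$, (H) gives $\operatorname{Ext}(U/E_0,M)=0$. So the restriction map
$$K^m\oplus\operatorname{Hom}(U,N)=\operatorname{Hom}(U,M)\longrightarrow\operatorname{Hom}(E_0,M)$$
is surjective. It kills $\operatorname{Hom}(U,N)$, by the definition of $E_0$. Thus $\langle E_0,M\rangle\le\hom(E_0,M)\le m$.

Dually, $\operatorname{im}g$ is a quotient of $M^s$, so $\operatorname{Ext}(M,\operatorname{im}g)=0$. Hence
$$K^m\oplus\operatorname{Hom}(N,U)=\operatorname{Hom}(M,U)\longrightarrow\operatorname{Hom}(M,F_0)$$
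is surjective, and it kills $\operatorname{Hom}(N,U)$. Thus $\langle M,F_0\rangle\le\hom(M,F_0)\le m$.

**Step 3. At least one of $E_0$ and $F_0$ is nonzero.**

Suppose instead that $f$ is injective and $g$ is surjective. Let $C=\operatorname{coker}f$. The exact sequence $0\to U\to N^r\to C\to0$ gives a commutative diagram with exact rows:
$$\begin{array}{ccccccc}
&&\operatorname{Hom}(U,N^s)&\xrightarrow{\ \delta'\ }&\operatorname{Ext}(C,N^s)&\longrightarrow&\operatorname{Ext}(N^r,N^s)=0\\[2pt]
&&\big\downarrow{\scriptstyle g_*}&&\big\downarrow{\scriptstyle g_*}\\[2pt]
\operatorname{Hom}(N^r,U)&\xrightarrow{\ f^*\ }&\operatorname{Hom}(U,U)&\xrightarrow{\ \delta\ }&\operatorname{Ext}(C,U).
\end{array}$$
The map $\delta'$ is surjective because $N$ is rigid, and the right vertical map is surjective by (H). So there is $a\colon U\to N^s$ with $\delta(1_U)=g_*\delta'(a)=\delta(ga)$. By exactness of the bottom row,
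$$1_U=ga+bf\qquad\text{for some } b\colon N^r\to U .$$
Since $\operatorname{End}(U)=K$, one of $ga$ and $bf$ is invertible. Then $U$ is a direct summand of $N^s$ or of $N^r$, hence of $N$ by Krull–Schmidt. This contradicts the choice of $N$.

Steps 2 and 3 give $\mu\le m$, which completes the proof. $\qquad\blacksquare$

## 3. Proof of Theorem 1

Apply Theorem 2 with $U=U_\alpha$ and with $M$ the rigid representation of dimension vector $\mathbf d$. It remains to match the index sets of the two minima. The following standard observation does this (cf. [7, §3]).

**Lemma 3.** *Let $K$ be algebraically closed. Let $U$ have dimension vector $\alpha$, with $\operatorname{End}(U)=K$ and $\langle\alpha,\alpha\rangle=1$. Then $\mathbf e\hookrightarrow\alpha$ if and only if $U$ has a subrepresentation of dimension vector $\mathbf e$. Likewise, $\alpha\twoheadrightarrow\mathbf e'$ if and only if $U$ has a quotient of dimension vector $\mathbf e'$.*

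*Proof.* The group $G=\prod_i\mathrm{GL}_{\alpha_i}(K)$ acts on the affine space $R$ of representations of dimension vector $\alpha$. The stabilizer of $U$ is $K^\times$, and $\dim G-\dim R=\langle\alpha,\alpha\rangle=1$. So the orbit of $U$ is dense.

The points of $R$ that have a subrepresentation of dimension vector $\mathbf e$ form a $G$-stable subset. This subset is closed, because it is the projection of a closed subset of $R\times\prod_i\mathrm{Gr}(e_i,K^{\alpha_i})$ and Grassmannians are projective. It therefore equals $R$ if and only if it contains $U$. For quotients, take $\mathbf e=\alpha-\mathbf e'$. $\qquad\blacksquare$

This proves Theorem 1. Neither Theorem 2 nor Lemma 3 uses the Dynkin hypothesis. So Theorem 1 holds as written for every acyclic quiver, every $\mathbf d$ that admits a rigid representation, and every real Schur root $\alpha$ (that is, every $\alpha$ as in Lemma 3).

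**Sources of the ideas.** The maps $f$ and $g$ are the usual approximations by sums of copies of $N$, in the sense of Auslander and Smalø [3]. Studying the Euler form on the kernel of a sufficiently general map goes back to Schofield [7, §5]. Step 3 adapts the argument of the Happel–Ringel lemma [5, Lemma 4.1]. No result of these three papers is assumed above.

## 4. A by-product: fewer terms

Because the proof identifies a minimizer, it also shortens the formula. We do not claim that the shorter list is irredundant.

**Corollary 4.** *In Theorem 1 it suffices to take those $\mathbf e$ and $\mathbf e'$ that are positive roots and satisfy $\langle\mathbf e,\alpha\rangle=1$ and $\langle\alpha,\mathbf e'\rangle=1$.*

*Proof.* Let $\mu(\mathbf d)$ be the full minimum and $\mu'(\mathbf d)\ge\mu(\mathbf d)$ the restricted one. The restricted index set is nonempty, since it contains $\mathbf e=\alpha$. Both functions are minima of finitely many integral linear forms. So they are defined for real $\mathbf d$, and are continuous and positively homogeneous.

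First let $\mathbf d\in\mathbb NQ_0$ with $\mu(\mathbf d)>0$, so that $m=\mu(\mathbf d)$ in the notation of Section 2. Suppose $E_0\neq0$; the case $F_0\ne0$ is dual. Steps 1 and 2 give
$$m\hom(E_0,U)\le\langle E_0,M\rangle\le m,$$
so $\hom(E_0,U)=1$. Every nonzero summand of $E_0$ has a nonzero map to $U$. Hence $E_0$ is indecomposable, and its dimension vector is a positive root. Also $\operatorname{Ext}(E_0,U)=0$ by (H), so $\langle E_0,U\rangle=1$. Therefore $\mu'(\mathbf d)=\mu(\mathbf d)$. By homogeneity, this equality holds for all nonnegative rational $\mathbf d$ with $\mu(\mathbf d)>0$.

It remains to exclude $\mu(\mathbf d)\le0<\mu'(\mathbf d)$ for $\mathbf d\in\mathbb NQ_0$. Suppose this occurs, and put $\mathbf d_t=(1-t)\alpha+t\mathbf d$ for $0\le t\le1$. Each linear form occurring in $\mu'$ is at least $1$ at both endpoints, so $\mu'(\mathbf d_t)\ge1$ for all $t$. On the other hand, $\mu(\alpha)=1$ by Theorem 1, so $\mu(\mathbf d_t)=\frac12$ for some $t$. This $t$ is rational, since it satisfies $(1-t)p+tq=\frac12$ for some integers $p,q$. The previous paragraph then gives $\mu'(\mathbf d_t)=\frac12$, a contradiction. $\qquad\blacksquare$
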